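\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTT}{\mathfrak{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
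\newcommand{\Yos}{\mathrm{Yos}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the local characterizations of Hida families of stable Yoshida lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deo and Palvannan characterized the Hida families of stable Yoshida lifts, among the genus two families congruent to them, in two ways: by the density of de Rham specializations of weight $(k,2)$, and by the decomposability of the Galois representation at $p$. Their theorem assumes that a dual Selmer group is pseudo-null and cyclic. We give a short proof under the same hypotheses. One eigenbasis turns each local condition at $p$ into the vanishing of matrix entries, and one explicit cocycle supplies the Selmer classes. The proof needs no $R=\mathbb{T}$ theorem for $\GSp_4$, only the nearly ordinary one for $\GL_2$.
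\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Galois representation of a $p$-ordinary CM eigenform of weight at least two splits on a decomposition group at $p$. Greenberg asked whether this can happen without CM. Ghate--Vatsal \cite{GV} answered the question for Hida families under mild residual hypotheses. They showed that having CM, having infinitely many classical members of weight one, and being split at $p$ are equivalent. For residually induced families, Castella--Wang-Erickson \cite{CWE} approached the splitting criterion through Ribet's method \cite{Rib}, under pseudo-nullity and cyclicity assumptions on an anticyclotomic class group; see also \cite[\S9]{CWE2}.

Deo--Palvannan \cite{DP} carried this approach over to $\GSp_4$, with stable Yoshida lifts in place of CM forms and the weights $(k,2)$ in place of weight one. Their main result is Theorem \ref{thm:main} below, and theirs is the only proof of it that we know. It constructs a generalized matrix algebra in the sense of \cite{BC}, and then makes a separate change of basis for each local condition at each prime above $p$. To determine where the Galois representation is induced, it combines four results: an $R=\mathbb{T}$ theorem for $\GSp_4$ and a uniqueness theorem for Hida families, both from \cite{DPmin}; B\"ockle's presentations of deformation rings \cite{Boc}; and Geraghty's modularity lifting theorem \cite{Ger}.

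Our proof retains the plan of \cite{CWE,DP}, which is to bound an ideal of reducibility by a Selmer group and then apply Krull's principal ideal theorem. It is shorter for three reasons.
\begin{enumerate}[leftmargin=2em]
\item We diagonalize one element of the group ring of the decomposition group at $p$. In every specialization, every subspace stable under that group is then a coordinate subspace. No further change of basis is needed.
\item We write down a cocycle on the Galois group of $\Q$, and descend to the quadratic field by Shapiro's lemma. The condition at the second prime above $p$ then follows formally from the condition at the first.
\item The coordinate ring of the induced locus is visibly a \emph{quotient} of a $\GL_2$ deformation ring, and this is all that we need. Fujiwara's $R=\mathbb{T}$ theorem for $\GL_2$ then replaces the four results listed above.
\end{enumerate}
The eigenbasis in (1) adapts a device of Wiles \cite{Wil90}. The cocycle in (2) compares a representation with its quadratic twist, as does the involution in Hida's appendix to \cite{CWE}. The idea of comparing the induced locus with a $\GL_2$ deformation ring is from \cite{CWE,DP}.

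\subsection{Setting: a nearly ordinary Hilbert newform}

Let $p\geq5$ be a prime. Let $K$ be a real quadratic field, with discriminant $\Delta_K$ and quadratic character $\chi_K$, in which $p=\p_1\p_2$ splits. Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$, the second inducing $\p_1$. Let $M$ be a squarefree integer prime to $p\Delta_K$.

Write $G$ for the Galois group of the maximal extension of $\Q$ unramified outside $Mp\Delta_K\infty$, and put $H=\ker\chi_K$. Fix $\sigma\in G\setminus H$; a superscript $c$ denotes conjugation of a representation of $H$ by $\sigma$. Decomposition and inertia groups $G_\q\supset I_\q$ are chosen so that $G_{\p_1}=G_p$ and $G_{\p_2}=\sigma G_p\sigma^{-1}$. We use $\sigma$ to identify the characters of these two groups. The cyclotomic character is $\epsilon$, and $\ur(a)$ is the unramified character with value $a$ at an arithmetic Frobenius.

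Let $g_0$ be a cuspidal Hilbert newform over $K$ of level $M$, trivial nebentypus and weight $(\kappa_1,\kappa_2)$, where $\kappa_1\geq\kappa_2\geq2$ have the same parity. Assume that $g_0$ is ordinary at $\p_1$ and nearly ordinary at $\p_2$, and let $\bar\tau$ be its residual representation.

\begin{setup}\label{setup}
The following hypotheses, which are those of \cite{DP}, are in force throughout.
\begin{description}[font=\normalfont\scshape]
\item[(Ind)] Both $\bar\tau$ and $\bar\rho=\Ind_H^G\bar\tau$ are absolutely irreducible. In particular $\bar\tau\not\cong\bar\tau^c$.
\item[($p$-dist)] The four Jordan--H\"older factors of $\bar\rho|_{G_p}$ are pairwise distinct.
\item[(optimallevel)] The prime-to-$p$ conductor of $\bar\tau$ is $M$.
\item[(bigimage)] The image of $\bar\tau\oplus\bar\tau^c$ contains $\mathrm{SL}_2(\F_p)\times\mathrm{SL}_2(\F_p)$.
\item[(cong)] Each prime $\ell\mid M$ satisfies $\ell^4\not\equiv1\pmod p$.
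\item[(cong-ram)] For each prime $\q$ of $K$ above a prime $\ell\mid\Delta_K$, one has
\[(\ell^4-1)\bigl(a_\q(g_0)^2-(\ell+1)^2\ell^{\kappa_1-2}\bigr)\neq0\quad\text{in }\overline{\F}_p.\]
\item[(resindec)] Neither $\bar\tau|_{G_{\p_1}}$ nor $\bar\tau|_{G_{\p_2}}$ is decomposable.
\end{description}
\end{setup}

\subsection{Setting: the ordinary Hecke algebra for $\GSp_4$}

Let $f_0$ be the stable Yoshida lift of $g_0$. Its weight $(k_1,k_2)$ is determined by
\begin{equation}\label{eq:weights}
(\kappa_1,\kappa_2)=(k_1+k_2-2,\ k_1-k_2+2).
\end{equation}
Let $\TT$ be the local factor at $f_0$ of the ordinary Hecke algebra of tame level $\Gamma_0^{(2)}(M\Delta_K)$. It is an algebra over $\Lambda=\Z_p[[y_1,y_2]]$. Let $\m$ be its maximal ideal, $\F\subset\overline{\F}_p$ its residue field, and $\OO=W(\F)$. A \emph{point} will mean a continuous $\OO$-algebra homomorphism to $\overline{\Z}_p$.

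The weight $(k_1',k_2')$ is the specialization $1+y_i\mapsto(1+p)^{k_i'}$ of $\Lambda$. We call it \emph{admissible} if
\[k_1'>k_2'\geq4\qquad\text{and}\qquad(k_1',k_2')\equiv(k_1,k_2)\pmod{p-1}.\]
A \emph{Hida family} is a minimal prime of $\TT$. It is a \emph{Yoshida family} if all of its points of admissible weight are stable Yoshida lifts. Let $\JJ$ be the intersection of the Yoshida families, and put $\TT^{\Yos}=\TT/\JJ$. For a prime $P$ of $\TT$, let $\rho_P$ be the associated four-dimensional representation of $G$ over an algebraic closure of the residue field at $P$.

\subsection{Main results}

The first theorem identifies the Yoshida locus. The ring $\TTT$ in it is the two-variable Hilbert Hecke algebra at $g_0$, recalled in Section \ref{sec:hilbert}.

\begin{Theorem}\label{thm:locus}
A prime $P$ of $\TT$ contains $\JJ$ if and only if $\rho_P|_H$ is reducible. In particular, $f_0$ lies on a Yoshida family. Yoshida lifting induces an isomorphism $\TT^{\Yos}\cong\TTT$.
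\end{Theorem}

A point has \emph{weight $(k,2)$} if its weight agrees with $(k,2)$ up to a character of finite order. That is, it kills $(1+y_1)^n-(1+p)^{kn}$ and $(1+y_2)^n-(1+p)^{2n}$ for some $n\geq1$.\footnote{The formulas printed in \cite[\S4]{DP} omit the powers of $1+p$. We follow the meaning used in the proofs there, where the Hodge--Tate weights are $0,0,k-1,k-1$.} Consider two sets of primes of $\TT$:
\begin{itemize}[leftmargin=2em]
\item $S^{\dR}$ consists of the $P$ of weight $(k,2)$, for some $k$, such that $\rho_P|_{G_p}$ is de Rham;
\item $S^{\dec}$ consists of the $P$ of cohomological weight $k_1'\geq k_2'\geq3$ such that $\rho_P|_{G_p}$ is decomposable.
\end{itemize}
For $\bullet\in\{\dR,\dec\}$, put $\aaa^\bullet=\bigcap_{P\in S^\bullet}P$ and $\TT^\bullet=\TT/\aaa^\bullet$. A Hida family contains $\aaa^\bullet$ exactly when the primes of $S^\bullet$ on it are Zariski dense. Finally, let
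\[X^{\dR}=\Sel_{\mathrm{int}}(K,\DD)^\vee,\qquad X^{\dec}=\Sel_{\ur,p}(K,\DD)^\vee\]
be the Pontryagin duals of the Selmer groups of \cite{DP}, whose definitions are given in Section \ref{sec:selmer}.

\begin{Theorem}[Deo--Palvannan]\label{thm:some}
Let $\bullet\in\{\dR,\dec\}$, and suppose that $X^\bullet$ is pseudo-null over $\Lambda$. If $\TT\to\TT^{\Yos}$ is not an isomorphism, then neither is $\TT\to\TT^\bullet$.
\end{Theorem}

\begin{Theorem}[Deo--Palvannan]\label{thm:main}
Let $\bullet\in\{\dR,\dec\}$, and suppose that $X^\bullet$ is pseudo-null over $\Lambda$ and cyclic over $\TT^{\Yos}$. Then the minimal primes of $\TT$ that come from minimal primes of $\TT^\bullet$ are exactly the Yoshida families. Explicitly, for a Hida family $\eta$:
\begin{enumerate}[label=\textup{(GV\arabic*)}]
\item if $\bullet=\dR$, then $\eta$ is a Yoshida family if and only if its specializations of weight $(k,2)$ that are de Rham at $p$ are dense;
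\item if $\bullet=\dec$, then $\eta$ is a Yoshida family if and only if $\rho_\eta|_{G_p}$ is decomposable.
\end{enumerate}
\end{Theorem}

\begin{remark}
The automorphic results that we quote are stated in Sections \ref{sec:hilbert} and \ref{sec:siegel}. Apart from Fujiwara's theorem, they are the usual facts about Hecke algebras, Galois representations and Yoshida lifts on which the statements above already depend. Theorem \ref{thm:some} also uses the freeness of $\TT$ over $\Lambda$ from \cite{DPmin}, as it does in \cite{DP}. Theorems \ref{thm:locus} and \ref{thm:main} do not.
\end{remark}

\section{Hilbert modular forms over $K$}\label{sec:hilbert}

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$, identified with $1+p\Z_p$ by $\langle\epsilon\rangle$. Define $\nu_i:\Gamma\to\Lambda^\times$ by $\nu_i(1+p)=(1+y_i)(1+p)^{-k_i}$, and put
\[\lambda=\epsilon^{k_1+k_2-3}\nu_1\nu_2:G\to\Lambda^\times.\]
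At an admissible weight, $\nu_i$ becomes $\epsilon^{k_i'-k_i}$ and $\lambda$ becomes $\epsilon^{k_1'+k_2'-3}$.

Two standard facts will be used more than once. First, the admissible weights are dense in $\Spec\Lambda$, and so are the weights $(k,2)$ with $k\geq3$. The points above either set are therefore dense in any domain that is a finite extension of $\Lambda$. Second, over a $p$-adic field,
\begin{equation}\label{eq:PR}
\begin{pmatrix}\epsilon^a\ur(\alpha)&*\\0&\epsilon^b\ur(\beta)\end{pmatrix}
\quad\text{is semistable if $a>b$, and crystalline if $a\geq b+2$;}
\end{equation}
see \cite{PR}.

\subsection{The two-variable Hecke algebra}

We label weights of Hilbert forms by pairs $(k_1',k_2')$ as in \eqref{eq:weights}, and normalize the operators $U_{\p_i}$ to have unit eigenvalues on nearly ordinary forms. Let $\GG$ be the set of newforms of level $M$, trivial nebentypus and admissible weight that are ordinary at $\p_1$, nearly ordinary at $\p_2$, and whose $p$-stabilized eigensystem is congruent to that of $g_0$.

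For $g\in\GG\cup\{g_0\}$, the representation $\tau_g$ has determinant $\epsilon^{k_1'+k_2'-3}$. Its restrictions to $G_{\p_1}$ and $G_{\p_2}$ have the quotients $\ur(U_{\p_1})$ and $\epsilon^{k_2'-2}\ur(U_{\p_2})$ respectively. At $\q\mid M$ it is an extension of an unramified character $\mu$ by $\epsilon\mu$. See \cite{Car,Hid89b,Tay89}.

By Hida's control theorem \cite{Hid89a}, the reduced two-variable Hecke algebra $\TTT$ at $g_0$, with trivial nebentypus, is the $\Lambda$-subalgebra of $\prod_{g\in\GG}\overline{\Z}_p$ generated by the $T_\q$ and the $U_{\p_i}$. It is local and finite over $\Lambda$. The $\tau_g$ are interpolated by a free $\TTT$-module $\LL$ of rank two with an action of $H$. Both $\LL$ and its conjugate $\LL^c$ have nearly ordinary lines $\Fil_i\LL$ and $\Fil_i\LL^c$, stable under $G_{\p_i}$ \cite{Hid89b}. We put
\[\DD=\Hom_{\TTT}(\LL,\LL^c\otimes_{\TTT}\TTT^\vee).\]

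\subsection{The nearly ordinary deformation ring}

Lemma \ref{lem:basis}, which is independent of this subsection, shows that $\bar\tau$ has a model over $\F$. Let $R$ be the universal $\OO$-algebra for the deformations $r$ of $\bar\tau$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\det r=\epsilon^{\kappa_1-1}$;
\item $r$ is unramified outside $Mp$, and for $\q\mid M$ the group $r(I_\q)$ is conjugate to a group of upper unipotent matrices;
\item $r|_{G_{\p_i}}$ has a free quotient of rank one, whose character $\theta_i$ is congruent to the one for $\tau_{g_0}$.
\end{enumerate}
On inertia, $\theta_1$ and $\theta_2\epsilon^{2-k_2}$ are residually trivial, so they factor through $\Gamma$. They make $R$ an algebra over $\OO[[\Gamma\times\Gamma]]$.

\begin{theorem}[{Fujiwara \cite[\S11]{Fuj}; see also \cite[\S3.2]{HMI}}]\label{thm:fujiwara}
Suppose that $\bar\tau$ is absolutely irreducible over $K(\zeta_p)$, that $[K(\zeta_p):K]>2$, that $\bar\tau$ has two distinct diagonal characters at each $\p_i$, and that it has a nearly ordinary modular lift of minimal tame level. Then $R$ is the local factor at $\bar\tau$ of Hida's nearly ordinary Hecke algebra with fixed central character. In particular:
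\begin{enumerate}
\item $R$ is finite and torsion-free over $\OO[[\Gamma\times\Gamma]]$;
\item a point of $R$ comes from a nearly ordinary cuspidal Hilbert eigenform if each $\theta_i$ specializes to $\epsilon^{m_i}$ on an open subgroup of inertia, for integers $m_i$ with $\kappa_1-2m_i\geq2$.
\end{enumerate}
\end{theorem}

The hypotheses hold in Set-up \ref{setup}. The first follows from \textsc{(bigimage)}, because $\mathrm{SL}_2(\F_p)$ is perfect. The second holds because $p\geq5$ is unramified in $K$. The last two follow from \textsc{($p$-dist)} and \textsc{(optimallevel)}.

As $p$ is odd, we may identify $\OO[[\Gamma\times\Gamma]]$ with $\Lambda\otimes_{\Z_p}\OO$ so that its two tautological characters are $(\nu_1\nu_2)^{-1/2}$ and $(\nu_2/\nu_1)^{1/2}$. Let $\tau_R$ be the twist of the universal deformation by $(\nu_1\nu_2)^{1/2}$. Then $(R,\tau_R)$ is universal among deformations of $\bar\tau$ to $\Lambda\otimes\OO$-algebras that satisfy (b), (c) and
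\begin{equation}\label{eq:twisted}
\det=\lambda,\qquad\theta_1|_{I_{\p_1}}=1,\qquad\theta_2|_{I_{\p_2}}=\epsilon^{k_2-2}\nu_2.
\end{equation}

\begin{corollary}\label{cor:modular}
The points $x$ of $R$ of admissible weight are dense in $\Spec R$. For each of them there is a $g\in\GG$ of the same weight with $x\circ\tau_R\cong\tau_g$.
\end{corollary}

\begin{proof}
Density follows from Theorem \ref{thm:fujiwara}(1). At $x$, the character $(\nu_1\nu_2)^{1/2}$ is an integral power of $\langle\epsilon\rangle$. Theorem \ref{thm:fujiwara}(2), followed by a twist, thus attaches a newform $g$ to $x\circ\tau_R$. The determinant shows that $g$ has trivial nebentypus. On inertia at $\p_1$ and $\p_2$, the diagonal characters are $(\epsilon^{k_1'+k_2'-3},1)$ and $(\epsilon^{k_1'-1},\epsilon^{k_2'-2})$, so $\tau_g$ is crystalline by \eqref{eq:PR}. Its prime-to-$p$ conductor is $M$, by (b) and \textsc{(optimallevel)}. Local--global compatibility \cite{Car,Tay89,Ski}, together with (c), now gives $g\in\GG$.
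\end{proof}

\section{Siegel modular forms of genus two}\label{sec:siegel}

We use the next three results in the form and normalization in which they are collected in \cite[\S2]{DPmin}. The forms of our tame level have trivial central character.

\begin{theorem}[Hida \cite{Hid02}, Pilloni \cite{Pil11,Pil12}]\label{thm:control}
The ring $\TT$ is reduced, and finite and torsion-free over $\Lambda$. It is generated over $\Lambda$ by $U_{p,1}$, $U_{p,2}$ and the $T_{\ell,j}$ for $\ell\nmid Mp\Delta_K$ and $j=0,1,2$. Its points of admissible weight are the stabilized eigensystems, congruent to that of $f_0$, of the $p$-ordinary cuspidal eigenforms of that weight and of level $\Gamma_0^{(2)}(M\Delta_K)$.
\end{theorem}

Define characters $G_p\to\TT^\times$ by
\[\chi_4=\ur(U_{p,2}),\qquad\chi_3=\epsilon^{k_2-2}\nu_2\,\ur(U_{p,1}/U_{p,2}),\qquad\chi_2=\lambda/\chi_3,\qquad\chi_1=\lambda/\chi_4.\]

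\begin{theorem}[Taylor \cite{Tay93}, Laumon \cite{Lau}, Weissauer \cite{Wei}, Urban \cite{Urb}]\label{thm:galois}
For each point $z$ of $\TT$ of admissible weight, there is a representation $\rho_z:G\to\GL_4(\overline{\Q}_p)$ in which $\Frob_\ell$ has characteristic polynomial the image under $z$ of
\[Y^4-T_{\ell,2}Y^3+\ell\bigl(T_{\ell,1}+(\ell^2+1)T_{\ell,0}\bigr)Y^2-\ell^3T_{\ell,2}T_{\ell,0}Y+\ell^6T_{\ell,0}^2.\]
Here $\ell^3T_{\ell,0}=\lambda(\Frob_\ell)$. Moreover, $\rho_z|_{G_p}$ is upper triangular in some basis, with diagonal $(z\circ\chi_1,\dots,z\circ\chi_4)$.
\end{theorem}

The last assertion excludes CAP and endoscopic forms, which do not occur here by \textsc{(Ind)}.

\begin{theorem}[{Yoshida lifts: \cite{Rob,HN}, as recorded in \cite[Proposition 2.4]{DPmin}}]\label{thm:yoshida}
Each $g\in\GG\cup\{g_0\}$ lifts to a $p$-ordinary cuspidal eigenform of weight $(k_1',k_2')$ and level $\Gamma_0^{(2)}(M\Delta_K)$, with Galois representation $\Ind_H^G\tau_g$. The $p$-stabilizations are related by $U_{p,2}=U_{\p_1}$ and $U_{p,1}=U_{\p_1}U_{\p_2}$.
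\end{theorem}

In particular, each $g\in\GG$ gives a point $z_g$ of $\TT$. Taking $g=g_0$ shows that $\bar\tau|_{G_p}$ has subcharacter $\bar\chi_1$ and quotient $\bar\chi_4$, while $\bar\tau^c|_{G_p}$ has subcharacter $\bar\chi_2$ and quotient $\bar\chi_3$.

By density and Chebotarev's theorem, the traces of the $\rho_z$ glue to a pseudocharacter $G\to\TT$ lifting $\tr\bar\rho$. Since $\bar\rho$ is absolutely irreducible, this is the trace of a representation $\rho$ on a free $\TT$-module $V$ of rank four, unique up to isomorphism \cite{Nys,Rou}. The symmetry of the Hecke polynomial gives $\rho^*\otimes\lambda\cong\rho$, where $*$ denotes the contragredient.

\section{Shapes of the Galois representation}\label{sec:shapes}

\subsection{An eigenbasis}

By \textsc{($p$-dist)} and the linear independence of characters, there is a $t\in\OO[G_p]$ with $\bar\chi_i(t)=i$ for $i=1,2,3,4$. These four values are distinct in $\F$. By Hensel's lemma, $V$ has a basis $v_1,\dots,v_4$ with
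\[\rho(t)v_i=t_iv_i,\qquad t_i\equiv i\pmod{\m}.\]
All $4\times4$ matrices are written in this basis. A \emph{coordinate subspace} is one spanned by some of the $v_i$. Put
\[W=\langle v_1,v_4\rangle,\qquad W'=\langle v_2,v_3\rangle,\qquad F=\langle v_1,v_2\rangle.\]
We keep these names after a change of scalars.

\begin{lemma}\label{lem:basis}
\begin{enumerate}
\item For any prime $P$, every $G_p$-stable subspace of $\rho_P$ is a coordinate subspace. A coordinate subspace that is stable under $\rho_P(\gamma)$, for some $\gamma\in G$, is also stable under $\rho_\m(\gamma)$.
\item The restriction $\rho|_{G_p}$ is upper triangular, with diagonal $(\chi_1,\dots,\chi_4)$.
\item The only nonzero proper $H$-stable subspaces of $\rho_\m$ are $W\cong\bar\tau$ and $W'\cong\bar\tau^c$. Every element of $G\setminus H$ exchanges them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $G_p$-stable subspace is stable under $\rho_P(t)$, which is diagonal with distinct eigenvalues. Stability of a coordinate subspace means that certain entries of $\rho(\gamma)$ lie in $P$, and $P\subset\m$.

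(2) At a point of admissible weight, the flag of Theorem \ref{thm:galois} consists of coordinate subspaces. On its $i$-th graded piece, $t$ acts by a scalar congruent to $i$, so that piece is spanned by $v_i$. These points are dense and $\TT$ is reduced.

(3) By \textsc{(Ind)}, $\rho_\m|_H$ is the sum of two non-isomorphic irreducible representations $\bar\tau$ and $\bar\tau^c$, which $G\setminus H$ exchanges. The eigenvalues of $t$ are $1,4$ on the first and $2,3$ on the second.
\end{proof}

\subsection{A cocycle}

Let $G$ act on matrices by $\gamma\cdot x=\chi_K(\gamma)\rho(\gamma)x\rho(\gamma)^{-1}$. Put
\[s=\mathrm{diag}(1,-1,-1,1),\qquad c(\gamma)=\gamma\cdot s-s,\]
and let $\BB\subset\TT$ be the ideal generated by the entries of all the $c(\gamma)$. Thus $c$ is a cocycle of $G$ with values in $M_4(\BB)$.

The eigenspaces of $s$ are $W$ and $W'$. Hence $c(\gamma)$ vanishes modulo an ideal exactly when, modulo that ideal, $\rho(\gamma)$ preserves $W$ and $W'$ (for $\gamma\in H$) or exchanges them (for $\gamma\notin H$). In particular,
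\begin{equation}\label{eq:induced}
V/\BB V=\Ind_H^G(W/\BB W).
\end{equation}

\begin{proposition}\label{prop:shape}
Let $P$ be a prime of $\TT$.
\begin{enumerate}
\item The restriction $\rho_P|_H$ is reducible if and only if $P\supset\BB$.
\item The restriction $\rho_P|_{G_p}$ is decomposable if and only if $c|_{G_p}\equiv0\pmod P$. This holds whenever $P\supset\aaa^{\dec}$.
\item If $P\supset\aaa^{\dR}$ and $\gamma\in G_p$, then $c(\gamma)\bmod P$ kills $F$ and has image in $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $P\supset\BB$, use \eqref{eq:induced}. Conversely, let $U$ be a nonzero proper $H$-stable subspace of $\rho_P$, and let $\gamma\notin H$. Then $\gamma U$ is also $H$-stable. By Lemma \ref{lem:basis}(1) and (3), each of $U$ and $\gamma U$ is $W$ or $W'$, and $\gamma U\neq U$. Hence $c\equiv0\pmod P$.

(2) If $c|_{G_p}\equiv0$, then $W\oplus W'$ is a decomposition. Conversely, by Lemma \ref{lem:basis}(1), a decomposition of $\rho_P|_{G_p}$ into two nonzero summands is given by a partition of the basis, and the same partition decomposes $\rho_\m|_{G_p}$. By \textsc{(resindec)}, it separates neither $v_1$ from $v_4$ nor $v_2$ from $v_3$. The summands are therefore $W$ and $W'$, and $c|_{G_p}\equiv0$. Applying this to every prime in $S^{\dec}$ shows that the entries of $c|_{G_p}$ lie in $\aaa^{\dec}$.

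(3) The assertion is that certain entries lie in $P$, so we may assume $P\in S^{\dR}$. Work modulo $P$. The character $\psi=\chi_1/\chi_2=\chi_3/\chi_4$ is nontrivial by \textsc{($p$-dist)}. It has finite order on inertia because the weight is $(k,2)$. Both $F\otimes\chi_2^{-1}$ and $(V/F)\otimes\chi_4^{-1}$ are de Rham extensions of $1$ by $\psi$. Their Hodge--Tate weights are zero, so inertia acts on them through a finite group, by Sen's theorem \cite{Sen}.

Such an extension splits. If $\psi$ is ramified, the inertia invariants form a complement. Otherwise inertia acts trivially and Frobenius has distinct eigenvalues. The summands are eigenlines of $t$, so $\rho(\gamma)$ is diagonal on $F$ and on $V/F$. It thus commutes with $s$ on both, and $c(\gamma)$ induces zero on both.
\end{proof}

\subsection{The primes away from $p$}

The congruence hypotheses make the conditions at these primes automatic.

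\begin{lemma}\label{lem:away}
Let $\q$ be a prime of $K$ above $\ell$.
\begin{enumerate}
\item If $\ell\mid\Delta_K$, then $\rho(I_\q)=1$.
\item If $\ell\mid M$, then every deformation $r$ of $\bar\tau$ whose determinant is unramified at $\q$ satisfies condition \textup{(b)} at $\q$.
\item If $\ell\mid M$, then the restriction map $H^1(G_\q,\DD)\to H^1(I_\q,\DD)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\bar\rho(I_\q)$ is a $p$-group, so $I_\q$ acts through its quotient $\Z_p(1)$. Let $u$ be a generator of this quotient.

(1) Let $\phi\in G_\q$ be a Frobenius element. Both $\bar\tau$ and $\bar\tau^c$ are unramified at $\q$, and on both $\phi$ has characteristic polynomial $Y^2-a_\q(g_0)Y+\ell^{\kappa_1-1}$. By \textsc{(cong-ram)}, $\ell$ is therefore not an eigenvalue of conjugation by $\bar\rho(\phi)$. Let $I\subset\m$ be the ideal generated by the entries of $n=\rho(u)-1$. The relation $\phi u\phi^{-1}=u^\ell$ gives
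\[\rho(\phi)n\rho(\phi)^{-1}\equiv\ell n\pmod{\m I}.\]
Hence $n\equiv0\pmod{\m I}$, and $I=0$ by Nakayama's lemma.

Now let $\ell\mid M$. Put $\phi=\Frob_\ell^2\in G_\q$ and $q=\ell^2$. Then $\phi u\phi^{-1}=u^q$, and $q^2\neq1$ in $\F$ by \textsc{(cong)}. By \textsc{(optimallevel)}, $u$ is a nontrivial unipotent on both $\bar\tau$ and $\bar\tau^c$.

(2) Let $C_q\in\Z[Y]$ be the polynomial with $C_q(w+w^{-1})=w^q+w^{-q}$. Since $r(u)$ has determinant one and is conjugate to $r(u)^q$, its trace is a root of $C_q(Y)-Y$. This polynomial vanishes at $2$, where its derivative $q^2-1$ is a unit. As $\tr r(u)$ is residually $2$, it equals $2$. So $n=r(u)-1$ has square zero. Choose $v$ with $nv$ residually nonzero; then $r(u)$ is upper unipotent in the basis $nv,v$.

(3) Evaluation at $u$ identifies $H^1(I_\q,\DD)$ with $\DD/(u-1)\DD$, and it sends the classes restricted from $G_\q$ into the kernel of $\phi-q$. It suffices to show that $\phi-q$ is bijective on the coinvariants of $u$ in $\Hom_{\TTT}(\LL,\LL^c)$, since we may then tensor with $\TTT^\vee$. By Nakayama's lemma, we may replace this module by $\Hom(\bar\tau,\bar\tau^c)$.

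On $\bar\tau$, the element $\phi$ acts by some $qa$ on the inertia invariants and by $a$ on the quotient. The same $a$ serves for $\bar\tau^c$. Indeed, if $\ell$ splits, the determinant forces $a=\ell^{\kappa_1-2}$ for both. If $\ell$ is inert, we may form $\bar\tau^c$ by conjugating with $\Frob_\ell$, which commutes with $\phi$. So the eigenvalues of $\phi$ on $\Hom(\bar\tau,\bar\tau^c)$ are $q,1,1,q^{-1}$, and $q$ is simple. Its eigenline is
\[\Hom\bigl(\bar\tau/\bar\tau^{I_\q},(\bar\tau^c)^{I_\q}\bigr)=(u-1)\Hom\bigl(\bar\tau/\bar\tau^{I_\q},\bar\tau^c\bigr),\]
which vanishes in the coinvariants.
\end{proof}

\section{Proof of Theorem \ref{thm:locus}}

Put $A=\TT/\sqrt{\BB}$. By Proposition \ref{prop:shape}(1), we must show that $\sqrt{\BB}=\JJ$ and that Yoshida lifting identifies $A$ with $\TTT$.

\medskip
\noindent\emph{Step 1: $A$ is a quotient of $R$.}
Let $\tau_A$ be the representation of $H$ on $W\otimes A$. It deforms $\bar\tau$, and $\rho\otimes A=\Ind_H^G\tau_A$.

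We claim that the residually trivial character $\xi=\lambda/\det\tau_A$ of $H$ is trivial. Since $A$ is reduced, we may check this at each prime $P\supset\BB$. Write $\tau_P$ for the specialization of $\tau_A$. From $\rho^*\otimes\lambda\cong\rho$, we see that $\tau_P^*\otimes\lambda\cong\tau_P\otimes\xi$ is one of the two irreducible summands $\tau_P$ and $\tau_P^c$ of $\rho_P|_H$. Its trace reduces to $\tr\bar\tau\neq\tr\bar\tau^c$, so it is $\tau_P$. Taking determinants gives $\xi^2=1$, and hence $\xi=1$ because $p$ is odd.

By Lemma \ref{lem:away}(1) and (2), $\tau_A$ satisfies (b). By Lemma \ref{lem:basis}(2), the vectors $v_1$ and $\sigma v_2$ span lines in $W\otimes A$ that are stable under $G_{\p_1}$ and $G_{\p_2}$ respectively, with quotients $\chi_4$ and $\chi_3$. So (c) and \eqref{eq:twisted} hold as well. We obtain a $\Lambda$-algebra map $\varkappa:R\to A$ carrying $\tau_R$ to $\tau_A$.

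The image of $\varkappa$ contains the values of $\chi_3$ and $\chi_4$, and the coefficients of the characteristic polynomials of $\Ind_H^G\tau_A$. By Theorems \ref{thm:control} and \ref{thm:galois}, these generate $A$ over $\Lambda$. Thus $\varkappa$ is surjective.

\medskip
\noindent\emph{Step 2: $A$ is the reduced quotient of $R$.}
For $g\in\GG$, the point $z_g$ factors through $A$ by Proposition \ref{prop:shape}(1). The representation $z_g\circ\tau_A$ is the summand of $\tau_g\oplus\tau_g^c$ that lifts $\bar\tau$, namely $\tau_g$. A deformation of $\bar\tau$ is determined by its trace. So Corollary \ref{cor:modular} shows that every point of $R$ of admissible weight is of the form $z_g\circ\varkappa$. As these points are dense, $\ker\varkappa$ is the nilradical of $R$. We also see that every point of $A$ of admissible weight is some $z_g$.

\medskip
\noindent\emph{Step 3: conclusion.}
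By Step 2 and Theorem \ref{thm:fujiwara}(1), each minimal prime of $A$ meets $\Lambda$ in zero, and so comes from a minimal prime of $\TT$. All of its points of admissible weight are Yoshida lifts, so it is a Yoshida family. Conversely, a Yoshida family contains $\BB$, by Proposition \ref{prop:shape}(1) applied to its dense set of points of admissible weight. Hence $\sqrt{\BB}=\JJ$.

The $z_g$ embed $A$ in $\prod_{g\in\GG}\overline{\Z}_p$. By Theorem \ref{thm:yoshida}, the Hecke polynomials go to characteristic polynomials of $\Ind_H^G\LL$, and $U_{p,1},U_{p,2}$ go into $\TTT$. So the image lies in $\TTT$. It also contains $T_\q$, $U_{\p_1}$ and $U_{\p_2}$, which are the images of $\tr\tau_A(\Frob_\q)$, $U_{p,2}$ and $U_{p,1}/U_{p,2}$. Therefore $A\cong\TTT$. \qed

\medskip
Under this isomorphism, $W/\JJ W\cong\LL$ by comparison of traces, and so $W'/\JJ W'\cong\LL^c$. The nearly ordinary lines are eigenlines of $t$ or of $\sigma t\sigma^{-1}$, and are thus determined by their reductions. Modulo $\JJ$ we therefore have
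\begin{equation}\label{eq:modJ}
V=\LL\oplus\LL^c,\qquad F=\Fil_1\LL\oplus\Fil_1\LL^c,\qquad\sigma F=\Fil_2\LL\oplus\Fil_2\LL^c.
\end{equation}

\section{Selmer classes from the cocycle}\label{sec:selmer}

The Selmer groups are defined in \cite[\S6]{DP} as groups of extensions of $\LL$ by $\LL^c\otimes\TTT^\vee$. In cohomological terms, they consist of the classes in $H^1(H,\DD)$ that are unramified at all primes not above $p$ and satisfy the following condition for $i=1,2$.
\begin{itemize}[leftmargin=2em]
\item For $\Sel_{\ur,p}(K,\DD)$: the class vanishes in $H^1(G_{\p_i},\DD)$.
\item For $\Sel_{\mathrm{int}}(K,\DD)$: the class vanishes in both
\[H^1\bigl(G_{\p_i},\Hom(\Fil_i\LL,\LL^c\otimes\TTT^\vee)\bigr)\quad\text{and}\quad H^1\bigl(G_{\p_i},\Hom(\LL,(\LL^c/\Fil_i\LL^c)\otimes\TTT^\vee)\bigr).\]
\end{itemize}
The next proposition plays the role of the surjections in \cite[\S6]{DP}, one prime at a time.

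\begin{proposition}\label{prop:selmer}
Let $P\supset\aaa^\bullet$ be a prime of $\TT$, and let $\bb$ be the image of $\BB$ in $\TT/P$. There is a surjection of $\TT$-modules $X^\bullet\twoheadrightarrow\bb/\JJ\bb$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:locus}, $(\bb/\JJ\bb)^\vee=\Hom_{\TT}(\bb,\TTT^\vee)$. We embed this module in the Selmer group.

An element $\delta\in\Hom_{\TT}(\bb,\TTT^\vee)$, applied entry by entry, gives a map of $M_4(\TT)$-bimodules $M_4(\BB)\to M_4(\TTT^\vee)$. So $c_\delta=\delta\circ c$ is a continuous cocycle of $G$. Since $(s+c(\gamma))^2=1$, we have
\[sc(\gamma)+c(\gamma)s=-c(\gamma)^2.\]
The right side is killed by $\delta$, because $\BB^2\subset\JJ\BB$. Thus $c_\delta$ takes values in the module $\mathfrak{E}$ of matrices in $M_4(\TTT^\vee)$ that anticommute with $s$. By \eqref{eq:modJ},
\[\mathfrak{E}=\Hom(\LL,\LL^c\otimes\TTT^\vee)\oplus\Hom(\LL^c,\LL\otimes\TTT^\vee)=\DD\oplus\sigma\cdot\DD=\Ind_H^G\DD.\]
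By Shapiro's lemma, restriction to $H$ followed by projection to $\DD$ is an isomorphism $H^1(G,\mathfrak{E})\cong H^1(H,\DD)$. We obtain a $\TT$-linear map $\delta\mapsto[c_\delta]\in H^1(H,\DD)$.

\medskip
\noindent\emph{Injectivity.}
Suppose that $c_\delta(\gamma)=\gamma\cdot x-x$ for all $\gamma\in G$, with $x\in\mathfrak{E}$. For $\gamma\in H$, multiplying on the right by $\rho(\gamma)$ gives
\[\delta\bigl(\rho(\gamma)s-s\rho(\gamma)\bigr)=\rho(\gamma)x-x\rho(\gamma).\]
By linearity this also holds for $\gamma=t$, where the left side is zero. So $(t_i-t_j)x_{ij}=0$, and $x$ is diagonal. As $x$ anticommutes with $s$, it is zero. Hence $c_\delta=0$, which says that $\delta$ kills the generators of $\bb$.

\medskip
\noindent\emph{The conditions away from $p$.}
For $\q\mid\Delta_K$, the cocycle $c$ vanishes on $I_\q$ by Lemma \ref{lem:away}(1). For $\q\mid M$, apply Lemma \ref{lem:away}(3).

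\medskip
\noindent\emph{The conditions at $p$.}
Let $\gamma\in G_{\p_1}$, and apply Proposition \ref{prop:shape}. If $\bullet=\dec$, then $c_\delta(\gamma)=0$. If $\bullet=\dR$, then $c_\delta(\gamma)$ kills $F$ and has image in $F\otimes\TTT^\vee$. By \eqref{eq:modJ}, its component in $\DD$ then kills $\Fil_1\LL$ and has image in $\Fil_1\LL^c\otimes\TTT^\vee$. In both cases the condition at $\p_1$ holds.

Inner automorphisms of $G$ act trivially on $H^1(G,\mathfrak{E})$. So the same class is represented by $\gamma\mapsto\sigma\cdot c_\delta(\sigma^{-1}\gamma\sigma)$. On $G_{\p_2}$, this cocycle has the properties just listed, with $\sigma F$ in place of $F$. By \eqref{eq:modJ}, the condition at $\p_2$ holds.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $P$ be a prime of $\TT$ that contains $\aaa^\bullet$ but not $\JJ$. Then $\Spec\TT/(P+\JJ)$ is contained in $\Supp X^\bullet$. If $X^\bullet$ is generated by $d$ elements over $\TT^{\Yos}$, then
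\[\dim\TT/P\leq\dim X^\bullet+d.\]
\end{corollary}

\begin{proof}
Since $\sqrt{\BB}=\JJ$, the ideal $\bb$ of the local domain $\TT/P$ is nonzero and proper. In particular it is a faithful $\TT/P$-module, so
\[\Supp(\bb/\JJ\bb)=\Spec\TT/(P+\JJ)=\Spec\TT/(P+\BB)\]
as subsets of $\Spec\TT$. By Proposition \ref{prop:selmer}, this set lies in $\Supp X^\bullet$. By the same proposition and Nakayama's lemma, $\bb$ is generated by $d$ elements. Krull's theorem now gives
\[\dim\TT/P-d\leq\dim\TT/(P+\BB)\leq\dim X^\bullet.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:some}}

By \cite[Theorem 1]{DPmin}, $\TT$ is free of finite rank over $\Lambda$ in Set-up \ref{setup}. It is therefore Cohen--Macaulay of dimension three. By Hartshorne's connectedness theorem \cite[Theorem 18.12]{Eis}, $\Spec\TT$ is connected in codimension one.

There is a Yoshida family by Theorem \ref{thm:locus}, and a non-Yoshida family by assumption. Hence some non-Yoshida family $\eta$ satisfies $\dim\TT/(\eta+\JJ)\geq2$. Pseudo-nullity gives $\dim X^\bullet\leq1$. By the first assertion of Corollary \ref{cor:bound}, $\eta$ does not contain $\aaa^\bullet$. Thus $\aaa^\bullet\neq0$. \qed

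\section{Proof of Theorem \ref{thm:main}}

We must show that a Hida family $\eta$ contains $\aaa^\bullet$ if and only if it contains $\JJ$.

Suppose that $\eta$ contains $\aaa^\bullet$ but not $\JJ$. Since $X^\bullet$ is pseudo-null and cyclic, Corollary \ref{cor:bound} gives
\[3=\dim\TT/\eta\leq\dim X^\bullet+1\leq2,\]
which is absurd.

Conversely, suppose that $\eta\supset\JJ$. By \eqref{eq:induced}, every specialization of $\eta$ decomposes on $G_p$ as $W\oplus W'$. So its points of admissible weight lie in $S^{\dec}$. At a point of weight $(k,2)$ with $k\geq3$, each of $W$ and $W'$ has the shape \eqref{eq:PR}, with $(a,b)=(k-1,0)$, over a finite extension of $\Q_p$. Each is therefore de Rham, and the point lies in $S^{\dR}$. Both kinds of points are dense in $\Spec\TT/\eta$, so $\eta$ contains $\aaa^{\dec}$ and $\aaa^{\dR}$.

This proves the first assertion, and (GV1) restates it. For (GV2), it remains to see that $\eta\supset\aaa^{\dec}$ if and only if $\rho_\eta|_{G_p}$ is decomposable. One direction is part of Proposition \ref{prop:shape}(2). For the other, the same proposition shows that decomposability passes from $\eta$ to every prime containing it, and so to a dense set of cohomological primes. \qed

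\begin{remark}
Corollary \ref{cor:bound} shows how much of the cyclicity hypothesis is used. The conclusion of Theorem \ref{thm:main} holds whenever $X^\bullet$ has $d$ generators and $\dim X^\bullet+d\leq2$. For example, it holds when $X^\bullet$ is finite and has two generators.
\end{remark}

\end{document}
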